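\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{In}

\title[On the size of stable cuts]{On the size of stable cuts in graphs of
average degree less than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Chen and Yu, a graph with $n$ vertices and at most $2n-4$ edges
can be disconnected by removing a stable set. We bound the size of this set: if
the graph has $2n-D$ edges, where $D \geq 4$, then $5n/D$ vertices suffice.
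Hence every edge density below~$2$ forces a stable cut of bounded size. This
was known for densities below~$12/7$, and the value~$2$ is best possible. For
graphs whose only short cycles are triangles, we determine the exact density
that forces a stable cut with at most $k$ vertices: it is $2-1/M(k)$, where
$M(k)$ is the Moore bound for cubic graphs of girth~$k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{stable cut} of a graph is a set of pairwise non-adjacent vertices whose
removal leaves a disconnected graph. Stable cuts appear in graph
coloring~\cite{Tucker}, in the design of algorithms~\cite{BDLS, MOR}, and in
rigidity theory, where they produce flexible realizations of a
graph~\cite{CGHHLN}. This paper is about how small a stable cut can be found in
a graph with few edges. All graphs are finite and simple, $n$ and~$m$ denote
their numbers of vertices and edges, and the empty set counts as a stable cut
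of a disconnected graph.

The existence of stable cuts in sparse graphs is well understood. Chen and
Yu~\cite{ChenYu} proved a conjecture of Caro by showing that every graph with
$m \leq 2n-4$ has one. The graphs with $m = 2n-3$ that have none were described
by Le and Pfender~\cite{LePfender}, with a proof completed by Rauch and
Rautenbach~\cite{RauchRautenbach}. Clinch et al.~\cite{CGHHLN} extended the
theorem of Chen and Yu to all graphs that are generically flexible in the
plane. For cuts that induce other kinds of sparse graphs, see~\cite{BRRS, CRR}.

The size of the cut was studied by Chen, Faudree, and Jacobson~\cite{CFJ}. They
showed that a graph with $m \leq 12n/7 - 3$ has a stable cut with at most three
vertices. They also showed that for every~$k$ there is an $\eps > 0$ such that
infinitely many graphs with $m \leq (2-\eps)n$ have no stable cut with fewer
than $k$ vertices. Let $\alpha_k$ be the supremum of the numbers~$\alpha$ such
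that every sufficiently large graph with $m \leq \alpha n$ has a stable cut
with at most $k$ vertices. Their results give
\[
 \frac{12}{7} \leq \alpha_k < 2 \qquad \text{for every } k \geq 3 \,.
\]
This leaves open whether every density below~$2$ forces a stable cut of bounded
size, namely whether $\alpha_k$ tends to~$2$. As far as we know, the lower
bound~$12/7$ has not been improved for any~$k$. Our main result answers the
question (see Theorem~\ref{theorem:main}):

\smallskip
\textbf{Theorem.} A graph with $n$ vertices and $2n-D$ edges, where $D \geq 4$,
has a stable cut with at most $5n/D$ vertices. In particular,
$\alpha_k \geq 2 - 5/(k+1)$.

\smallskip
The same bound holds for the number of vertices on one side of the cut, and for
that quantity it is optimal up to the factor~$5$.

The proof produces many stable cuts that overlap little, so that one of them
must be small. For $3$-colorable graphs this can be done by the classical count
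used for uniquely colorable graphs (see~\cite{HHR}): the three subgraphs
induced by two color classes have altogether at least $D$ components, and each
component has a stable neighborhood. Sparse graphs need not be $3$-colorable,
and we replace the coloring by an orientation. We choose it by reversing
directed paths, as in the theory of orientations with prescribed
outdegrees~\cite{Hakimi} and in the pebble game~\cite{LeeStreinu}. Around each
sink we then grow a set of vertices, by repeatedly adding one end of an edge
spanned by its neighborhood. This step corresponds to the edge contractions
in~\cite{ChenYu, CGHHLN}. The new point is that the orientation decides which
end to add, and that with this rule the sets grown from different sinks never
touch.

We then turn to graphs in which all short cycles are triangles. Here a much
smaller cut exists, and we can compute the threshold exactly. It is expressed
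by the Moore bound for cubic graphs of girth~$k$, namely
\[
 M(k) :=
 \begin{cases}
  3 \cdot 2^{L} - 2 & \text{if } k = 2L+1, \\
  4 \cdot 2^{L} - 2 & \text{if } k = 2L+2.
 \end{cases}
\]
We obtain the following (see Theorem~\ref{theorem:moore}):

\smallskip
\textbf{Theorem.} Let $k \geq 3$. A graph with $n \geq 4$ vertices, fewer than
$\bigl(2 - 1/M(k)\bigr) n$ edges, and no cycle of length $4, \dotsc, k+1$ has a
stable cut with at most $k$ vertices. For infinitely many~$n$ this fails with
exactly $\bigl(2 - 1/M(k)\bigr) n$ edges. In particular,
$\alpha_k \leq 2 - 1/M(k)$.

\smallskip
We do not determine how fast $\alpha_k$ tends to~$2$. For arbitrary graphs with
$(2-\eps)n$ edges, the two theorems place the worst-case size of a smallest
stable cut between $2\log_2(1/\eps) - O(1)$ and~$5/\eps$.

\smallskip
\textbf{Structure of the paper.}
Section~\ref{sinks} explains how a sink of an orientation gives a set with
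stable neighborhood. Section~\ref{optimal} selects an orientation that yields
many such sets, and proves the main theorem. Section~\ref{triangles}, which is
independent of the previous two apart from notation, deals with graphs whose
short cycles are triangles.

\section{Stable cuts from sinks of an orientation}
\label{sinks}

In this section we fix a graph $G = (V,E)$ together with an orientation of its
edges, and we describe the growth process on which the main theorem rests. It
is convenient to record a cut by one of its sides.

\begin{definition}
For $B \subseteq V$, let $N(B)$ be the set of vertices outside~$B$ that have a
neighbor in~$B$, and let $N[B] := B \cup N(B)$. A \emph{piece} is a nonempty
set~$B$ such that $N(B)$ is stable. A piece is \em\/proper\em\ if
$N[B] \neq V$.
\end{definition}

The neighborhood of a proper piece is a stable cut.

\begin{notation}
Oriented edges are called \emph{arcs}. We write $d^+(v)$ for the number of arcs
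starting at~$v$, and we call $v$ a \emph{sink} if $d^+(v) = 0$. An arc
\emph{enters} a set~$W$ if it starts outside~$W$ and ends in~$W$, and it
\emph{leaves}~$W$ if it enters $V \setminus W$. We denote by $\In(W)$ the set
of starting vertices of the arcs entering~$W$.
\end{notation}

\begin{definition}
\label{definition:basin}
A \emph{basin} of a sink~$u$ is a set $W \subseteq V$ containing~$u$ such that
\begin{itemize}
 \item $d^+(v) \leq 2$ for every $v \in W$;
 \item either no arc enters~$W$, or exactly one does and it ends at~$u$.
\end{itemize}
The \emph{growth from~$u$} is the following process. Start with $B = \{u\}$. As
long as there is an arc $y \to y'$ with both ends in $\In(B)$, choose one and
add $y$ to~$B$. The sets~$B$ that occur are called the \emph{stages} of the
growth.
\end{definition}

\begin{lemma}
\label{lemma:growth}
Let $W$ be a basin of a sink~$u$. Every stage~$B$ of the growth from~$u$
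satisfies $B \subseteq W$ and $N(B) = \In(B)$. When a vertex~$y$ is added
to~$B$, all arcs starting at~$y$ end in~$N[B]$. The last stage is a piece
whose closed neighborhood is contained in $W \cup \In(W)$.
\end{lemma}
\begin{proof}
The first two properties hold for $B = \{u\}$, because $u$ is a sink. Suppose
that they hold for a stage~$B$, and let $y \to y'$ be the arc chosen at this
stage. Since $B \subseteq W$, both $y$ and~$y'$ lie in $W \cup \In(W)$. If $y$
were not in~$W$, it would be the only element of~$\In(W)$. Then $y' \in W$, so
the arc $y \to y'$ would enter~$W$ and end at a vertex different from~$u$.
Therefore $y \in W$, and $d^+(y) \leq 2$.

It follows that exactly two arcs start at~$y$: one ends in~$B$, and the other
one ends at $y' \in N(B)$. Let $z \notin B \cup \{y\}$ be adjacent to a vertex
of $B \cup \{y\}$. Then $z \in N(B) = \In(B)$, or there is an arc $z \to y$. In
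both cases $z \in \In(B \cup \{y\})$, and this completes the induction. At the
last stage no arc has both ends in $\In(B) = N(B)$, so $N(B)$ is stable.
\end{proof}

The next lemma is the reason why some of the resulting pieces are small.

\begin{lemma}
\label{lemma:disjoint}
Let $u$ and~$u'$ be distinct sinks, each having a basin. If $B$ is a stage of
the growth from~$u$, and $B'$ is a stage of the growth from~$u'$, then $B$
and~$B'$ are disjoint and no edge joins them.
\end{lemma}
\begin{proof}
We use induction on $|B| + |B'|$. Two sinks are never adjacent, so the
statement holds for $\{u\}$ and~$\{u'\}$. Suppose that it holds for $B$
and~$B'$, namely that $N[B] \cap B' = \emptyset$. By symmetry, it is enough to
consider the addition of a vertex~$y$ to~$B$. By Lemma~\ref{lemma:growth}, the
vertex~$y$ and the ends of all arcs starting at~$y$ lie in~$N[B]$, hence
outside~$B'$. So $y$ belongs neither to~$B'$ nor to $\In(B') = N(B')$.
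\end{proof}

\section{Optimal orientations and small stable cuts}
\label{optimal}

In every orientation of a graph with $2n-D$ edges we have
\begin{equation}
\label{equation:deficiency}
 D = \sum_{v \in V} \bigl( 2 - d^+(v) \bigr) \,.
\end{equation}
Thus, if $D$ is large, many vertices have outdegree $0$ or~$1$. We now choose
the orientation so that each of these vertices gives a piece. The only
operation we need is the reversal of a directed path of positive length. It
lowers the outdegree of the first vertex by one, raises that of the last vertex
by one, and preserves all other outdegrees.

\begin{definition}
The \emph{overload} of an orientation is the sum of the numbers
$\max\{d^+(v) - 2, 0\}$ over all $v \in V$. An orientation is \emph{optimal} if
its overload is minimal and if, subject to this, its number of sinks is
maximal. A \emph{half-sink} is a vertex of outdegree~$1$. We denote by $R(v)$
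the set of vertices from which there is a directed path to~$v$, including $v$
itself.
\end{definition}

By definition, no arc enters~$R(v)$. For the rest of the section we fix an
optimal orientation of~$G$.

\begin{lemma}
\label{lemma:optimal}
If $v$ is a sink or a half-sink, then all vertices in~$R(v)$ have outdegree at
most~$2$. Moreover, if $h$ and~$h'$ are distinct half-sinks, then $R(h)$
and~$R(h')$ are disjoint.
\end{lemma}
\begin{proof}
If $w \in R(v)$ had outdegree at least~$3$, then reversing a path from~$w$
to~$v$ would lower the overload.

Suppose that there are directed paths $Q$ and~$Q'$ from one vertex to $h$
and~$h'$, respectively. Let $w$ be the last vertex of~$Q'$ that lies on~$Q$.
The part of~$Q$ from~$w$ to~$h$ and the part of~$Q'$ from~$w$ to~$h'$ have only
$w$ in common, and we reverse both of them. If both have positive length, then
$w$ had outdegree~$2$ by the first statement; it becomes a sink, while $h$
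and~$h'$ get outdegree~$2$. Otherwise $w$ is one of $h$ and~$h'$; it becomes a
sink, and the other one gets outdegree~$2$. In both cases the overload is
unchanged and there is one more sink, which is a contradiction.
\end{proof}

We treat sinks and half-sinks separately.

\begin{proposition}
\label{proposition:sinks}
To every sink~$u$ one can assign a piece~$B_u$ such that $N[B_u]$ contains no
sink other than~$u$, and such that $\sum_u |N[B_u]| \leq 2n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:optimal}, the set $R(u)$ is a basin of~$u$. Let $B_u$ be
the last stage of the growth from~$u$. By Lemma~\ref{lemma:growth} it is a
piece with $N[B_u] \subseteq R(u)$, and $R(u)$ contains no other sink.

We claim that a vertex~$v$ lies in at most two of the sets~$N[B_u]$. If
$v \in B_u$ for some~$u$, then it lies in only one of them by
Lemma~\ref{lemma:disjoint}. Otherwise, whenever $v \in N[B_u]$ there is an arc
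from~$v$ to~$B_u$, and $d^+(v) \leq 2$ because $v \in R(u)$. The sets~$B_u$ are
disjoint, so this happens for at most two sinks.
\end{proof}

\begin{proposition}
\label{proposition:half_sinks}
To every half-sink~$h$ one can assign a piece~$B_h$ such that $N[B_h]$ contains
at most one sink and no half-sink other than~$h$, and such that
$\sum_h \bigl( |N[B_h]| - 1 \bigr) \leq n$.
\end{proposition}
\begin{proof}
The set $R(h)$ contains no sink and, by Lemma~\ref{lemma:optimal}, no half-sink
other than~$h$. If no arc leaves~$R(h)$, then its neighborhood is empty, and we
take $B_h := R(h)$.

Otherwise, let $v \to x$ be an arc leaving~$R(h)$. The vertex~$x$ is not a
half-sink, since $v$ cannot reach two half-sinks. Choose a directed path
from~$v$ to~$h$, of length zero if $v = h$; it lies in~$R(h)$. We construct an
auxiliary orientation, used only for this~$h$, by reversing this path and the
arc $v \to x$. If $v = h$, then its outdegree drops from~$1$ to~$0$. If
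$v \neq h$, then the outdegree of~$v$ drops from~$2$ to~$0$, and that of~$h$
becomes~$2$. The other vertices of~$R(h)$ keep their outdegrees, and $x \to v$
is now the only arc entering~$R(h)$. Hence $R(h)$ is a basin of~$v$ for the
auxiliary orientation. Lemma~\ref{lemma:growth} provides a piece~$B_h$ with
$N[B_h] \subseteq R(h) \cup \{x\}$.

In both cases $|N[B_h]| - 1 \leq |R(h)|$, and the sets $R(h)$ are pairwise
disjoint.
\end{proof}

\begin{theorem}
\label{theorem:main}
Let $G$ be a graph with $n$ vertices and $2n-D$ edges, where $D \geq 4$. Then
$G$ has a proper piece~$B$ with
\[
 |B| + |N(B)| \leq \frac{5n}{D} + 1 \,.
\]
In particular, $G$ has a stable cut with at most $5n/D$ vertices.
\end{theorem}
\begin{proof}
Let $t$ be the number of sinks and $s$ the number of half-sinks of an optimal
orientation. Equation~\eqref{equation:deficiency} gives $D \leq 2t + s$, so
$t \geq 2$ or $s \geq 2$. In either case the pieces~$B_h$ of
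Proposition~\ref{proposition:half_sinks} are proper. If $t \geq 2$, then so are
the pieces~$B_u$ of Proposition~\ref{proposition:sinks}. Thus proper pieces
exist; let $q$ be the minimum of $|N[B]| - 1$ among them.

By Proposition~\ref{proposition:half_sinks} we have $qs \leq n$. If
$t \geq 2$, then $qt \leq 2n$ by Proposition~\ref{proposition:sinks}, and
\[
 qD \leq 2qt + qs \leq 5n \,.
\]
If $t \leq 1$, then $s \geq D - 2 \geq D/2$, and $qD \leq 2n$. The last
statement follows because a piece is nonempty.
\end{proof}

If $m \leq \alpha n$ with $\alpha < 2 - 5/(k+1)$, then $5n/D < k+1$, and
$D \geq 4$ for large~$n$. Therefore $\alpha_k \geq 2 - 5/(k+1)$.

\begin{remark}
The proof does not use the theorem of Chen and Yu, which is recovered by
forgetting the bound on the size.
\end{remark}

The next example shows that the bound on $|B| + |N(B)|$ has the right order of
magnitude.

\begin{example}
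A \emph{strip} on $p \geq 3$ vertices is the graph on $\{1, \dotsc, p\}$ where
two vertices are adjacent if they differ by $1$ or~$2$. Arrange $D \geq 4$
strips in a cycle, and identify the last vertex of each one with the first
vertex of the next one. The resulting graph has $n = D(p-1)$ vertices and
$D(2p-3) = 2n - D$ edges. A triangle that meets a piece~$B$ has at least two
vertices in~$B$, because $N(B)$ is stable. Consecutive triangles of a strip
share two vertices, so a strip that meets~$B$ is contained in~$N[B]$. Hence
every piece satisfies $|B| + |N(B)| \geq p = n/D + 1$.
\end{example}

\section{Graphs whose short cycles are triangles}
\label{triangles}

Throughout this section we fix $k \geq 3$ and set
\[
 L := \left\lfloor \frac{k-1}{2} \right\rfloor, \qquad
 \eps := \frac{1}{M(k)} \,.
\]
Notice that $1 \leq L \leq k-2$ and $2L \leq k-1$. We first prove by
discharging that a density below $2 - \eps$ forces a stable cut with at most
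$k$ vertices when the cycles of length $4, \dotsc, k+1$ are excluded.
Afterwards we construct graphs that attain this density.

\subsection{Routes and charges}

In this subsection we suppose, for a contradiction, that there is a graph with
$n \geq 4$ vertices, $m < (2-\eps)n$ edges, no cycle of length
$4, \dotsc, k+1$, and no stable cut with at most $k$ vertices. We let $G$ be
such a graph with $n$ minimal. Since $G$ has no cycle of length~$4$, its
triangles are pairwise edge-disjoint.

\begin{lemma}
\label{lemma:degree}
Every vertex of~$G$ has degree at least~$3$, and every vertex of degree~$3$
lies in exactly one triangle.
\end{lemma}
\begin{proof}
The graph~$G$ is $2$-connected, since a set with at most one vertex is stable.
A $2$-connected graph on four vertices has a cycle of length~$4$, so
$n \geq 5$. Let $v$ be a vertex of degree~$2$. Its neighbors are adjacent,
since otherwise they form a stable cut. Hence every stable cut of $G - v$ is a
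stable cut of~$G$. As $G - v$ has $m - 2 < (2-\eps)(n-1)$ edges, this
contradicts the minimality of~$n$.

The neighborhood of a vertex of degree~$3$ is a cut, because $n \geq 5$, so it
is not stable. The triangle obtained in this way is unique, since triangles are
edge-disjoint.
\end{proof}

\begin{definition}
A vertex of~$G$ is an \emph{end} if it has degree~$3$. It is a \emph{joint} if
it has degree~$4$ and lies in two triangles. A \emph{route of length
$\ell \geq 1$} is a sequence
\[
 v_0, T_1, v_1, T_2, \dotsc, T_\ell, v_\ell \,,
\]
where $v_0$ is an end, $v_1, \dotsc, v_{\ell-1}$ are joints, each $T_i$ is a
triangle containing the two distinct vertices $v_{i-1}$ and~$v_i$, and
$T_i \neq T_{i+1}$ for $1 \leq i < \ell$. We say that the route \emph{arrives
at~$v_\ell$ through~$T_\ell$}. It is \emph{short} if $\ell \leq L$.
\end{definition}

\begin{lemma}
\label{lemma:route}
No route of length at most $k-2$ arrives at an end. No route of length at most
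$k-3$ arrives at a vertex of degree~$4$ that is not a joint.
\end{lemma}
\begin{proof}
Consider a route of length $\ell \leq k-2$ such that $T_\ell$ is the only
triangle containing~$v_\ell$, and let $B := \{v_0, \dotsc, v_\ell\}$.

The vertices $v_i$ are distinct. Otherwise, choose $i < j$ with $v_i = v_j$ and
$j - i$ minimal. If $j - i$ is $2$ or~$3$, then $T_{i+1} = T_{i+2}$ because
triangles are edge-disjoint. If $j - i \geq 4$, we get an excluded cycle.

Suppose that $x, y \in N(B)$ are adjacent. Let $v_i$ be a neighbor of~$x$, and
let $v_j$ be a neighbor of~$y$. Then $G$ has a cycle of length
$|i-j| + 3 \leq k+1$, so $i = j$ and $\{v_i, x, y\}$ is a triangle. However,
every triangle containing~$v_i$ is one of $T_1, \dotsc, T_\ell$, and so it has
two vertices in~$B$. Hence $B$ is a piece.

Let $z$ be the vertex of~$T_1$ different from $v_0$ and~$v_1$. We cannot have
$z = v_2$, since $T_1 \neq T_2$, nor $z = v_j$ with $j \geq 3$, since this
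gives an excluded cycle. So $z \in N(B)$. If $N[B] = V$, then all neighbors
of~$z$ lie in~$B$. There are at least three of them, so two of them are $v_i$
and~$v_j$ with $j - i \geq 2$, and we again get an excluded cycle. Therefore
$N(B)$ is a stable cut.

Each triangle~$T_i$ contributes at most one vertex to~$N(B)$. The edges at~$B$
that lie in none of these triangles are one edge at~$v_0$ and
$\deg v_\ell - 2$ edges at~$v_\ell$. Thus
\[
 k + 1 \leq |N(B)| \leq \ell + \deg v_\ell - 1 \,,
\]
and both statements follow.
\end{proof}

\begin{lemma}
\label{lemma:unique}
At most one short route arrives at a given vertex through a given triangle. If
two distinct short routes arrive at a joint, then $k$ is odd and both have
length~$L$.
\end{lemma}
\begin{proof}
Suppose that two distinct short routes arrive at the same vertex through the
same triangle, and read both of them backwards. Neither is a final segment of
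the other, because an end is not a joint. A joint lies in only two triangles,
so the first difference occurs at a vertex. Namely, there is a triangle
$T = \{w, w', z\}$ such that the first route contains $w, T, z$ and the second
one contains $w', T, z$. Follow the first route up to~$w$, pass through~$T$
to~$w'$, and follow the second route backwards. This is a route of length at
most $2L - 1 \leq k-2$ that arrives at an end, contradicting
Lemma~\ref{lemma:route}.

Hence two distinct short routes that arrive at a joint do so through different
triangles. The first one followed by the reverse of the second one is then a
route that arrives at an end. Its length is at most $2L \leq k-1$, and it is at
least $k-1$ by Lemma~\ref{lemma:route}. This forces equality throughout.
\end{proof}

\begin{proposition}
\label{proposition:discharging}
The graph~$G$ does not exist.
\end{proposition}
\begin{proof}
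Give every vertex~$v$ the charge $2 - \eps - \frac{1}{2}\deg v$. The total
charge is $(2-\eps)n - m$, which is positive. For $1 \leq i \leq L$ define
\[
 g_i := \Bigl( \frac{1}{2} + \eps \Bigr) 2^{-i} - \eps \,.
\]
Since $\frac{1}{2} + \eps = \frac{1}{2}\bigl(M(k)+2\bigr)\eps$, we have
\[
 2g_1 = \frac{1}{2} - \eps, \qquad
 g_i - 2g_{i+1} = \eps, \qquad
 g_L =
 \begin{cases}
  \eps/2 & \text{if $k$ is odd}, \\
  \eps & \text{if $k$ is even}.
 \end{cases}
\]
In particular, $0 < g_i < 1/4$ for all~$i$. For every short route, of
length~$i$ say, we move the charge~$g_i$ from~$v_{i-1}$ to~$v_i$. Only ends and
joints give away charge. We check that afterwards no vertex has positive
charge, which is the desired contradiction.
\begin{description}
 \item[Ends] An end starts with $\frac{1}{2} - \eps$. It gives away~$2g_1$,
 because it is the first vertex of exactly two routes of length~$1$. It
 receives nothing by Lemma~\ref{lemma:route}.
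 \item[Joints] A joint starts with~$-\eps$. A route of length $i < L$ that
 arrives at it has exactly two extensions of length $i+1$. So this route
 accounts for a net gain of $g_i - 2g_{i+1} = \eps$, while a route of
 length~$L$ accounts for $g_L \leq \eps$. If more than one short route arrives,
 then by Lemma~\ref{lemma:unique} there are exactly two, and the gain is
 $2g_L = \eps$.
 \item[Other vertices of degree $4$] Such a vertex starts with~$-\eps$ and lies
 in at most one triangle, so at most one short route arrives at it. By
 Lemma~\ref{lemma:route} the length of this route is at least $k-2 \geq L$.
 Hence the gain is at most $g_L \leq \eps$.
 \item[Vertices of degree $d \geq 5$] Such a vertex lies in at most
 $\lfloor d/2 \rfloor$ triangles. By Lemma~\ref{lemma:unique} it receives at
 most $\frac{1}{4} \lfloor d/2 \rfloor$, and this is at most $d/2 - 2$.
 \qedhere
\end{description}
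\end{proof}

\subsection{Extremal graphs}

The extremal graphs are line graphs. We use the standard correspondence between
stable cuts of a line graph and disconnecting matchings of the underlying graph
(see~\cite{BDLS}). To keep the two graphs apart, we call the vertices of the
underlying graph \emph{nodes}.

\begin{definition}
A connected graph~$F$ is \emph{admissible} if
\begin{itemize}
 \item every node has degree $2$ or~$3$;
 \item the number of edges is $M(k)$ times the number of nodes of degree~$2$;
 \item every non-backtracking walk of positive length that starts and finishes
 at nodes of degree~$2$ has length at least~$k$.
\end{itemize}
For a set~$C$ of nodes, we denote by $\partial C$ the set of edges with exactly
one end in~$C$.
\end{definition}

\begin{example}
\label{example:base}
Consider complete binary trees, whose root has degree~$2$. If $k = 2L+1$, take
two of them of depth~$L$, and add a cycle that passes through all leaves and
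alternates between the two trees. This gives $2$ nodes of degree~$2$ and
$2(2^{L+1} - 2) + 2^{L+1} = 2M(k)$ edges. If $k = 2L+2$, take three trees of
depth $L+1$, and identify corresponding leaves. This gives $3$ nodes of
degree~$2$ and $3(2^{L+2} - 2) = 3M(k)$ edges. A non-backtracking walk from a
root must descend to a leaf, cross to another tree, and only then can it climb
to a root. Hence both graphs are admissible.
\end{example}

We improve this example by the usual device of passing to homology covers
modulo~$2$.

\begin{lemma}
\label{lemma:cover}
There are admissible graphs~$F$ of arbitrarily large girth with the following
property: if a set~$C$ of nodes satisfies $|\partial C| \leq k$, then $C$ or
its complement induces a forest.
\end{lemma}
\begin{proof}
Let $F'$ be admissible. Fix a spanning tree, and let $e_1, \dotsc, e_r$ be the
edges outside it. Since $F'$ has minimum degree~$2$ and has nodes of
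degree~$3$, we have $r \geq 2$. Define a graph~$F$ on
$V(F') \times (\Z/2\Z)^r$ as follows. For every edge $xy$ of~$F'$ and
every~$a$, join $(x,a)$ to $(y,a)$ if $xy$ is in the tree, and join $(x,a)$ to
$(y, a + \mathbf{1}_i)$ if $xy = e_i$, where $\mathbf{1}_i$ is the $i$-th unit
vector. Thus $F$ consists of copies of the tree indexed by the vertices of the
$r$-dimensional cube. Two copies are joined by exactly two edges if their
indices are adjacent in the cube, and by no edge otherwise.

The graph~$F$ is connected, and the projection to~$F'$ preserves degrees and
non-backtracking walks. So $F$ is admissible. A cycle of~$F$ projects to a
closed non-backtracking walk that uses every~$e_i$ an even number of times.
This walk contains a cycle but is not itself a cycle, so the girth of~$F$ is
larger than that of~$F'$. Moreover, passing from~$F'$ to~$F$ multiplies the
difference between the numbers of edges and nodes by~$2^r$. By iterating the
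construction, starting from Example~\ref{example:base}, we can therefore
suppose that $r > k$ and that the girth of~$F$ is as large as we wish, in
particular larger than $4k^2 + 2k$.

Let $|\partial C| \leq k$. The cube is $r$-connected, so any two copies of the
tree are joined in~$F$ by $r > k$ edge-disjoint paths. Hence $C$ and its
complement cannot both contain a whole copy, and we may suppose that $C$
contains none. Every copy that meets~$C$ then contains an edge
of~$\partial C$, so $C$ meets at most $k$ copies. It follows that the number
$e(C)$ of edges inside~$C$ is at most $|C| + k^2$. The number of nodes of
degree~$3$ in~$C$ equals
\[
 \sum_{x \in C} (\deg x - 2) = 2e(C) + |\partial C| - 2|C| \leq 2k^2 + k \,.
\]
No two nodes of degree~$2$ are adjacent, so a cycle inside~$C$ would have
length at most $4k^2 + 2k$. Therefore $C$ induces a forest.
\end{proof}

\begin{proposition}
\label{proposition:extremal}
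Let $F$ be as in Lemma~\ref{lemma:cover}, with girth larger than a given number
$g \geq 4$, and let $G$ be its line graph. Then $m = (2-\eps)n$, the graph~$G$
has no cycle of length $4, \dotsc, g$, and it has no stable cut with at most
$k$ vertices.
\end{proposition}
\begin{proof}
Let $n_2$ and~$n_3$ be the numbers of nodes of degree $2$ and~$3$. Then
$2n = 2n_2 + 3n_3$ and $m = n_2 + 3n_3$, so $2n - m = n_2 = \eps n$. A cycle of
length at most~$g$ in~$G$ lies in the line graph of a subtree of~$F$. All
blocks of that line graph are edges or triangles, so the cycle is a triangle.

Suppose that $S$ is a stable cut of~$G$ with $|S| \leq k$. Then $S$ is a
matching of~$F$, and $F - S$ is disconnected. Hence there is a set~$C$ of
nodes, nonempty and with nonempty complement, such that
$\partial C \subseteq S$. By Lemma~\ref{lemma:cover} we can suppose that $C$
induces a forest. Let $K$ be a component of this forest, so that
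$\partial K \subseteq S$. Every node meets at most one edge of~$\partial K$.
Therefore $K$ has at least two nodes, and its leaves have degree~$2$ in~$F$.
The path between two leaves contains a subpath that joins two nodes of
degree~$2$ and has only nodes of degree~$3$ in its interior. By admissibility
there are at least $k-1$ such interior nodes. Since $K$ is a tree, we get
\[
 |\partial K| = \sum_{x \in K} (\deg x - 2) + 2 \geq k + 1 \,,
\]
which is a contradiction.
\end{proof}

Propositions~\ref{proposition:discharging} and~\ref{proposition:extremal}
together give the exact threshold announced in the introduction.

\begin{theorem}
\label{theorem:moore}
Let $k \geq 3$.
\begin{itemize}
 \item Every graph with $n \geq 4$ vertices, fewer than
 $\bigl(2 - 1/M(k)\bigr)n$ edges, and no cycle of length $4, \dotsc, k+1$ has a
 stable cut with at most $k$ vertices.
 \item For every $g \geq 4$ there are infinitely many graphs with exactly
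 $\bigl(2 - 1/M(k)\bigr)n$ edges, no cycle of length $4, \dotsc, g$, and no
 stable cut with at most $k$ vertices.
\end{itemize}
Combined with Theorem~\ref{theorem:main}, this yields
\[
 2 - \frac{5}{k+1} \leq \alpha_k \leq 2 - \frac{1}{M(k)} \,.
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BRRS}
S.~Bessy, J.~Rauch, D.~Rautenbach, and U.~S. Souza,
\emph{Sparse vertex cutsets and the maximum degree},
Electron. J. Combin. \textbf{32} (2025), no.~2, P2.32.

\bibitem{BDLS}
A.~Brandst\"adt, F.~F. Dragan, V.~B. Le, and T.~Szymczak,
\emph{On stable cutsets in graphs},
Discrete Appl. Math. \textbf{105} (2000), 39--50.

\bibitem{CFJ}
G.~Chen, R.~J. Faudree, and M.~S. Jacobson,
\emph{Fragile graphs with small independent cuts},
J. Graph Theory \textbf{41} (2002), 327--341.

\bibitem{ChenYu}
G.~Chen and X.~Yu,
\emph{A note on fragile graphs},
Discrete Math. \textbf{249} (2002), 41--43.

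\bibitem{CRR}
V.~Chernyshev, J.~Rauch, and D.~Rautenbach,
\emph{Forest cuts in sparse graphs},
Discrete Math. \textbf{348} (2025), arXiv:2409.17724.

\bibitem{CGHHLN}
K.~Clinch, D.~Garamv\"olgyi, J.~Haslegrave, T.~Huynh, J.~Legersk\'y, and
A.~Nixon,
\emph{Stable cuts, NAC-colourings and flexible realisations of graphs},
arXiv:2412.16018.

\bibitem{Hakimi}
S.~L. Hakimi,
\emph{On the degrees of the vertices of a directed graph},
J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{HHR}
F.~Harary, S.~T. Hedetniemi, and R.~W. Robinson,
\emph{Uniquely colorable graphs},
J. Combin. Theory \textbf{6} (1969), 264--270.

\bibitem{LePfender}
V.~B. Le and F.~Pfender,
\emph{Extremal graphs having no stable cutsets},
Electron. J. Combin. \textbf{20} (2013), no.~1, P35.

\bibitem{LeeStreinu}
A.~Lee and I.~Streinu,
\emph{Pebble game algorithms and sparse graphs},
Discrete Math. \textbf{308} (2008), 1425--1437.

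\bibitem{MOR}
D.~Marx, B.~O'Sullivan, and I.~Razgon,
\emph{Finding small separators in linear time via treewidth reduction},
ACM Trans. Algorithms \textbf{9} (2013), Art.~30.

\bibitem{RauchRautenbach}
J.~Rauch and D.~Rautenbach,
\emph{Revisiting extremal graphs having no stable cutsets},
arXiv:2412.00337.

\bibitem{Tucker}
A.~Tucker,
\emph{Coloring graphs with stable cutsets},
J. Combin. Theory Ser. B \textbf{34} (1983), 258--267.

\end{thebibliography}

\end{document}
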